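\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HE}{H_{\mathrm E}}
\newcommand{\UE}{U_{\mathrm E}}
\newcommand{\IB}{\mathcal I_{\mathrm B}}
\newcommand{\IE}{\mathcal I_{\mathrm E}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\tL}{\widetilde\Lambda}

\begin{document}

\title{A Short Proof of Bulk-Edge Correspondence for\\ Two-Dimensional Floquet Topological Insulators}
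\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A periodically driven system on a two-dimensional lattice carries two integers for each gap of its one-period propagator: a winding number of the bulk evolution and a charge pumped along the edge. Graf and Tauber proved that they agree, with no assumption of translation invariance and no average over disorder. We give a short and self-contained proof of their theorem under the same hypotheses. It rests on an exact identity, valid at all times and for any local driving, which expresses the excess charge carried by the edge evolution as a bulk trace. The identity follows from cyclicity of the trace, because the edge evolution leaves the filled half-plane invariant. No cut-off, homotopy or K-theory is needed.
\end{abstract}

\section{Introduction}

Bulk-edge correspondence asserts that an integer attached to an infinite sample can be read off at the boundary of a half-infinite one. It is best known from the quantum Hall effect \cite{Hatsugai,EG,EGS}. When the Hamiltonian depends periodically on time, the topology is carried by the propagator, and edge modes can occur even though all bands have zero Chern number \cite{KBRD,RLBL}.

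Rudner, Lindner, Berg and Levin \cite{RLBL} accounted for these modes, in translation-invariant systems, by a winding number of the bulk propagator. Disorder and quantized pumping were considered in \cite{Titum}. Graf and Tauber \cite{GT} then defined bulk and edge indices for any local Hamiltonian whose one-period propagator has a gap, and proved them equal. Their proof inserts a cut-off at distance $r$ from the edge, moves the commutators onto the cut-off, shows that several error terms vanish as $r\to\infty$, and reaches the bulk index through a further algebraic computation. Shapiro and Tauber \cite{ST} extended the theorem to mobility gaps along the same route. Sadel and Schulz-Baldes \cite{SSB} treated covariant systems in any dimension by K-theory. Zhang and Levin \cite{ZL} gave a construction that also covers interacting systems. It is formulated for strictly local unitaries and large finite regions, and it defines the bulk invariant through a flow.

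In this paper we reprove the theorem of Graf and Tauber \cite[Thms.\,3.4 and 3.8]{GT} in full, including the existence, integrality, continuity and independence of switch functions of both indices. The idea is as follows. Let $P$ project onto the half-plane, and let $U$ and $\UE$ be the bulk and edge propagators. A state in the half-plane can be evolved by $X=\UE$ or by $Y=UP$. The difference $X-Y$ is concentrated near the edge, while the current $J_2$ through a line transverse to the edge is concentrated near that line. The trace may therefore be cycled:
\begin{equation}\label{idea}
\Tr\big(X^*J_2X-Y^*J_2Y\big)=\Tr\big(J_2(XX^*-YY^*)\big)=\Tr\big(J_2(P-UPU^*)\big).
\end{equation}
The edge propagator has disappeared, since $XX^*=P$. If $U(T)=1$, the time integral of the left side over a period $T$ is the edge index. That of the right side is the bulk index, by the Leibniz rule and one integration by parts.

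The step that we have not found in the literature is \eqref{idea}, stated as Prop.\,\ref{prop:edge}. It replaces the whole cut-off argument. The other ingredients are known in some form, and we include their proofs. The indices and the reduction to $U(T)=1$ come from \cite{RLBL,GT}. The calculus of confined operators and the comparison of $\UE$ with $U$ are kernel versions of tools from \cite{EGS,GT}. Prop.\,\ref{prop:bulk} is a form of the relation between winding number and magnetization \cite{Nathan,ST}, and related current formulas appear in \cite{ZL}. That work also exploits the insensitivity of a flow to unitaries which preserve a region, an idea close to our use of $XX^*=P$.

Sect.\,\ref{sec:setting} fixes the setting and Sect.\,\ref{sec:results} states the results. Sect.\,\ref{sec:local} contains all the estimates, and Sect.\,\ref{sec:proofs} the proofs. From the literature we use only the Dyson series, the spectral theorem, Schur's test and the basic properties of the trace.

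\section{Floquet topological insulators}\label{sec:setting}

\subsection{Hamiltonians in the bulk and at the edge}

The setting is that of \cite{GT}. Let $\cH=\ell^2(\mathbb Z^2)\otimes\mathbb C^N$. An operator $A$ on $\cH$ is a matrix of $N\times N$ blocks $A_{m,n}$, $m,n\in\mathbb Z^2$, whose operator norms we write as $|A_{m,n}|$. For lattice points, $|n|=|n_1|+|n_2|$.

\begin{defn}[Bulk Hamiltonian]
A bulk Hamiltonian is a $T$-periodic, piecewise strongly continuous family $H(t)$ of self-adjoint operators on $\cH$ such that, for some $\mu>0$,
\begin{equation}
\|H\|_\mu:=\sup_{t,m,n}\ \ee^{\mu|m-n|}\,|H(t)_{m,n}|<\infty .
\end{equation}
\end{defn}

By Schur's test, $\|H(t)\|\le\|H\|_\mu\sum_x\ee^{-\mu|x|}$. Let $P$ be the projection onto the sites with $n_1\geq0$. The edge Hilbert space is $P\cH$ and the edge Hamiltonian is $\HE=PHP$. We extend operators on $P\cH$ by zero to $\cH$, which does not change their traces.

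\subsection{Propagators and spectral gap}

The bulk and edge propagators are the solutions on $[0,T]$ of
\begin{equation}
\ii\dot U=HU,\quad U(0)=1,\qquad\qquad \ii\dot U_{\mathrm E}=\HE\UE,\quad \UE(0)=P .
\end{equation}
They are given by the Dyson series \cite[Thm.\,X.69]{RS}, and they are unitary on $\cH$ and $P\cH$ respectively. In particular
\begin{equation}\label{unitarity}
\UE^*\UE=\UE\UE^*=P,\qquad \UE=P\UE P .
\end{equation}
Time derivatives are strong derivatives, taken away from the jumps of $H$. We call $H$ a \emph{Floquet topological insulator} if $\ee^{-\ii T\varepsilon}\notin\sigma(U(T))$ for some $\varepsilon\in\mathbb R$.

\section{Bulk-edge correspondence}\label{sec:results}

A \emph{switch function} in direction $j=1,2$ is a multiplication operator $\Lambda_j=\Lambda(n_j)$, where $\Lambda:\mathbb Z\to\mathbb R$ equals $0$ far to the left and $1$ far to the right. For example, $P$ is a switch function in direction $1$. Given $\Lambda_1$ and $\Lambda_2$, we set
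\begin{equation}\label{QJ}
Q_j=U^*[\Lambda_j,U]=U^*\Lambda_jU-\Lambda_j,\qquad J_j=\ii[H,\Lambda_j],\qquad\text{so that}\qquad \dot Q_j=U^*J_jU .
\end{equation}
Thus $J_j$ is the current through the line $n_j=0$, and $Q_j(t)$ is the charge that has crossed it by time $t$.

\subsection{Time-periodic propagators}

\begin{defn}[Edge and bulk indices]
If $H$ is a bulk Hamiltonian with $U(T)=1$, let
\begin{equation}\label{indices}
\IE=\Tr\big(\UE^*(T)[\Lambda_2,\UE(T)]\big),\qquad
\IB=\frac12\int_0^T\Tr\big(U^*\dot U\,[Q_1,Q_2]\big)\,\dd t .
\end{equation}
\end{defn}

\begin{thm}[Bulk-edge correspondence, periodic case]\label{thm:per}
Let $H$ be a bulk Hamiltonian with $U(T)=1$. Then the operators under the traces in \eqref{indices} are trace class, the integral converges, and
\[
\IB=\IE\in\mathbb Z .
\]
Neither index depends on the switch functions. Both are continuous with respect to $\|\cdot\|_\mu$ on the set of such Hamiltonians.
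\end{thm}

The theorem comes from two identities. They hold for every bulk Hamiltonian, with no condition on $U(T)$.

\begin{prop}[Edge identity]\label{prop:edge}
Let $\Lambda_1=P$. For every $t\in[0,T]$ the operator $F=\UE^*\Lambda_2\UE-PU^*\Lambda_2UP$ is trace class, and
\begin{equation}
\Tr F(t)=\int_0^t\Tr\big(Q_1\dot Q_2\big)\,\dd s .
\end{equation}
\end{prop}

\begin{prop}[Bulk identity]\label{prop:bulk}
For any switch functions, $U^*\dot U[Q_1,Q_2]$ is trace class, and
\begin{equation}
\Tr\big(U^*\dot U\,[Q_1,Q_2]\big)=\Tr\big(Q_1\dot Q_2-Q_2\dot Q_1\big).
\end{equation}
\end{prop}

When $U(T)=1$, the curve $t\mapsto(Q_1,Q_2)$ is closed. The two indices are then the two familiar expressions $\oint\Tr(Q_1\,\dd Q_2)$ and $\frac12\oint\Tr(Q_1\,\dd Q_2-Q_2\,\dd Q_1)$ for the area it encloses.

\subsection{General gapped propagators}

Suppose that $\ee^{-\ii T\varepsilon}\notin\sigma(U(T))$. The \emph{effective Hamiltonian} $H^\varepsilon=\frac{\ii}{T}\log U(T)$ is defined with the branch of the logarithm for which $\sigma(H^\varepsilon)\subset(\varepsilon,\varepsilon+2\pi/T)$. The \emph{relative Hamiltonian} is the $T$-periodic family given by
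\begin{equation}\label{Hrel}
H_{\mathrm{rel}}^\varepsilon(t)=\begin{cases}2H(2t),&0\le t<T/2,\\ -2H^\varepsilon,&T/2\le t<T.\end{cases}
\end{equation}

\begin{thm}[Bulk-edge correspondence]\label{thm:gen}
Let $H$ be a bulk Hamiltonian with $\ee^{-\ii T\varepsilon}\notin\sigma(U(T))$. Then $H^\varepsilon_{\mathrm{rel}}$ is a bulk Hamiltonian whose propagator equals $1$ at time $T$. Its indices \eqref{indices}, denoted by $\IB(\varepsilon)$ and $\IE(\varepsilon)$, are well defined and satisfy
\[
\IB(\varepsilon)=\IE(\varepsilon)\in\mathbb Z .
\]
They do not depend on the switch functions. They are continuous in $H$ with respect to $\|\cdot\|_\mu$ as long as $\ee^{-\ii T\varepsilon}$ stays in a gap.
\end{thm}

\section{Locality of the propagators}\label{sec:local}

\subsection{Local and confined operators}

We call $A$ \emph{local}, written $A\in\cL$, or \emph{confined in direction $j$}, written $A\in\cL_j$, if there are $C,\lambda>0$ such that, respectively,
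\begin{equation}
|A_{m,n}|\le C\ee^{-\lambda|m-n|}\qquad\text{or}\qquad|A_{m,n}|\le C\ee^{-\lambda(|m-n|+|n_j|)} .
\end{equation}
We put $\cL_{12}=\cL_1\cap\cL_2$. If $A$ depends on time or on other parameters, $C$ and $\lambda$ are required not to. These classes are therefore stable under integration over subintervals of $[0,T]$.

\begin{lem}\label{lem:calc}\leavevmode
\begin{enumerate}
\item[(a)] $\cL$ is a $*$-algebra of bounded operators, and $\cL_1$, $\cL_2$ are two-sided $*$-ideals in it.
\item[(b)] If $A\in\cL$, then $[\Lambda_j,A]\in\cL_j$.
\item[(c)] Operators in $\cL_{12}$ are trace class, and their trace commutes with time integration.
\item[(d)] If $A\in\cL_1$ and $B\in\cL_2$, then $AB$, $BA$, $[\Lambda_2,A]$ and $[\Lambda_1,B]$ lie in $\cL_{12}$, and
\[
\Tr AB=\Tr BA,\qquad \Tr[\Lambda_2,A]=\Tr[\Lambda_1,B]=0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Boundedness is Schur's test. Stability of $\cL_j$ under adjoints follows from $|n_j|\le|m_j|+|m-n|$. For $A\in\cL_j$ and $B\in\cL$, the inequality
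\[
|m-n|+|n_j|+|p-n|\le3\big(|m-p|+|p_j|+|p-n|\big)
\]
gives $\sum_p|A_{m,p}||B_{p,n}|\le C'\ee^{-\lambda(|m-n|+|n_j|)/3}$, so $AB\in\cL_j$. Taking adjoints gives $BA\in\cL_j$. The same estimate without $|n_j|$ and $|p_j|$ shows that $\cL$ is an algebra.

(b) We have $[\Lambda_j,A]_{m,n}=(\Lambda(m_j)-\Lambda(n_j))A_{m,n}$. This vanishes unless $|n_j|\le|m-n|+r$, with $r$ depending only on $\Lambda$.

(c) The geometric mean of the two bounds is
\begin{equation}\label{summable}
|A_{m,n}|\le C\ee^{-\lambda(|m-n|+|n|/2)} .
\end{equation}
This is summable over $m$ and $n$. Hence $A$ is trace class, $\Tr A=\sum_n\tr A_{n,n}$, and Fubini's theorem applies.

(d) The inclusions follow from (a) and (b). Since $|A_{m,n}||B_{n,m}|\le C^2\ee^{-\lambda(|m-n|+|n|)}$, the sum $\sum_{m,n}\tr(A_{m,n}B_{n,m})$ may be performed in either order. The two commutators have zero diagonal blocks.
\end{proof}

\subsection{Propagators and effective Hamiltonian}

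If $A_1,\dots,A_k$ all obey $|(A_l)_{m,n}|\le C\ee^{-\mu|m-n|}$, then
\begin{equation}\label{paths}
|(A_1\cdots A_k)_{m,n}|\le M^k\ee^{-\mu|m-n|/2},\qquad M=C\sum_{x\in\mathbb Z^2}\ee^{-\mu|x|/2}.
\end{equation}
Indeed, the left side is bounded by a sum over paths from $m$ to $n$, each of length at least $|m-n|$. Half of the decay gives the exponential factor, and the other half sums the $k$ steps.

\begin{lem}\label{lem:U}
For any bulk Hamiltonian, $U,\UE\in\cL$ and $\UE-UP\in\cL_1$.
\end{lem}

\begin{proof}
Applying \eqref{paths} to each term of the Dyson series bounds $|U(t)_{m,n}|$ and $|\UE(t)_{m,n}|$ by $\ee^{MT}\ee^{-\mu|m-n|/2}$. By \eqref{unitarity}, $\partial_t(U^*\UE)=\ii U^*(H-\HE)\UE=\ii U^*[H,P]\UE$. Hence
\begin{equation}\label{duhamel}
\UE(t)-U(t)P=\ii\,U(t)\int_0^tU^*[H,P]\,\UE\,\dd s ,
\end{equation}
which lies in $\cL_1$ by Lem.\,\ref{lem:calc}(a,b).
\end{proof}

The next lemma is needed only for Thm.\,\ref{thm:gen}. Its proof is the usual argument for the decay of matrix functions, compare \cite{DMS,Jaffard}.

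\begin{lem}\label{lem:log}
Fix $\varepsilon$, $\mu$ and $C,d>0$. Consider the bulk Hamiltonians with $\|H\|_\mu\le C$ and $\operatorname{dist}(\ee^{-\ii T\varepsilon},\sigma(U(T)))\ge d$. On this set $H^\varepsilon$ is local, with uniform constants, and is a norm-continuous function of $U(T)$.
\end{lem}

\begin{proof}
For $|\theta|<\pi$, integrate $\dd z/z$ along the chord from $1$ to $\ee^{\ii\theta}$ and take the imaginary part:
\begin{equation}
\theta=\int_0^1\frac{\sin\theta\ \dd s}{1-4s(1-s)\sin^2(\theta/2)}=\sin\theta\sum_{k\ge0}c_k\sin^{2k}(\theta/2),
\end{equation}
where $c_k=\int_0^1(4s(1-s))^k\,\dd s\in(0,1]$. We apply this to $\Theta=T(H^\varepsilon-\varepsilon)-\pi$, for which $W:=\ee^{-\ii\Theta}=-\ee^{\ii T\varepsilon}U(T)$. The result is
\begin{equation}
\Theta=\frac{\ii}{2}(W-W^*)\sum_{k\ge0}c_kB^k,\qquad B=\frac{2-W-W^*}{4}.
\end{equation}
Since $1-B=|1+W|^2/4$, we have $0\le B\le q:=1-d^2/4<1$. So the series converges uniformly in norm, which proves continuity. By Lem.\,\ref{lem:U}, $W$ and $B$ are local. By \eqref{paths} there are then $M,\nu>0$ such that, for $0<\eta<1$,
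\[
|(B^k)_{m,n}|\le\min\big(q^k,\,M^k\ee^{-\nu|m-n|}\big)\le\big(q^{1-\eta}M^\eta\big)^k\,\ee^{-\eta\nu|m-n|}.
\]
Choose $\eta$ so small that $q^{1-\eta}M^\eta<1$, and sum over $k$.
\end{proof}

\section{Proofs}\label{sec:proofs}

By Lem.\,\ref{lem:calc} and \ref{lem:U}, the operators $J_j$, $Q_j$ and $\dot Q_j$ of \eqref{QJ} lie in $\cL_j$. Each product traced below has one factor in $\cL_1$ and one in $\cL_2$, and its other factors are local. It therefore lies in $\cL_{12}$, and its factors may be permuted cyclically by Lem.\,\ref{lem:calc}(d).

\subsection{The two identities}

\begin{proof}[\textbf{Proof of Prop.\,\ref{prop:edge}}]
Put $X=\UE$ and $Y=UP$, so that $F=X^*\Lambda_2X-Y^*\Lambda_2Y$ and $F(0)=0$. Since $\ii[\HE,\Lambda_2]=PJ_2P$ and $PX=X$,
\begin{equation}
\dot F=X^*J_2X-Y^*J_2Y=(X-Y)^*J_2X+Y^*J_2(X-Y).
\end{equation}
Both terms on the right lie in $\cL_{12}$, because $X-Y\in\cL_1$ and $J_2\in\cL_2$. Hence $F\in\cL_{12}$ and $\Tr F(t)=\int_0^t\Tr\dot F\,\dd s$. Cycling each term gives
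\begin{equation}
\Tr\dot F=\Tr\Big(J_2\big(X(X-Y)^*+(X-Y)Y^*\big)\Big)=\Tr\big(J_2(XX^*-YY^*)\big).
\end{equation}
Finally, $XX^*-YY^*=P-UPU^*=UQ_1U^*$ and $J_2=U\dot Q_2U^*$. Thus $\Tr\dot F=\Tr(Q_1\dot Q_2)$.
\end{proof}

\begin{proof}[\textbf{Proof of Prop.\,\ref{prop:bulk}}]
Put $K=U^*\dot U\in\cL$ and $\tL_j=U^*\Lambda_jU$, so that $\dot Q_j=[\tL_j,K]$. The operators $\tL_1$ and $\tL_2$ commute, and so do $\tL_1-Q_1=\Lambda_1$ and $\tL_2-Q_2=\Lambda_2$. Hence $[Q_1,Q_2]=[\tL_1,Q_2]-[\tL_2,Q_1]$, and the Leibniz rule gives
\begin{equation}
K[Q_1,Q_2]=\dot Q_2Q_1-\dot Q_1Q_2+[\tL_1,KQ_2]-[\tL_2,KQ_1].
\end{equation}
All four terms lie in $\cL_{12}$. The last two are unitarily equivalent to $[\Lambda_1,UKQ_2U^*]$ and $[\Lambda_2,UKQ_1U^*]$, so they have zero trace by Lem.\,\ref{lem:calc}(d).
\end{proof}

\subsection{Time-periodic propagators}

\begin{proof}[\textbf{Proof of Thm.\,\ref{thm:per}}]
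Since $U(T)=1$, we have $Q_j(0)=Q_j(T)=0$. Prop.\,\ref{prop:bulk} and an integration by parts show that $\IB$ is well defined and that
\begin{equation}\label{area}
\IB=\int_0^T\Tr\big(Q_1\dot Q_2\big)\,\dd t=-\int_0^T\Tr\big(Q_2\dot Q_1\big)\,\dd t .
\end{equation}
Moreover $F(T)=\UE^*(T)[\Lambda_2,\UE(T)]$. So by Prop.\,\ref{prop:edge}, $\IE$ is well defined and equals $\IB$ computed with $\Lambda_1=P$ and the same $\Lambda_2$.

\emph{Switch functions.} Two choices of $\Lambda_1$ differ by a multiplication operator $\delta\in\cL_1$. The first integrand in \eqref{area} then changes by
\[
\Tr\big((U^*\delta U-\delta)\dot Q_2\big)=\Tr(\delta J_2)-\partial_t\Tr(\delta Q_2).
\]
Here $\delta J_2=\ii[\delta H,\Lambda_2]$ has zero trace, and the last term integrates to zero. The second integral in \eqref{area} shows in the same way that $\IB$ does not depend on $\Lambda_2$. Hence $\IE=\IB$ for all choices.

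\emph{Integrality.} We recall the argument of \cite{ASS}. Take for $\Lambda_2$ a step function. Then $R=\UE^*(T)\Lambda_2\UE(T)$ and $R'=P\Lambda_2$ are orthogonal projections, and $\IE=\Tr D$ with $D=R-R'$. The operator $S=R+R'-1$ satisfies $SD=-DS$ and $S^2=1-D^2$. For $0<|x|<1$ it therefore maps $\ker(D-x)$ bijectively onto $\ker(D+x)$. These eigenvalues cancel in the trace, leaving $\IE=\dim\ker(D-1)-\dim\ker(D+1)$.

\emph{Continuity.} Let $H^{(k)}$ be bulk Hamiltonians with $U^{(k)}(T)=1$. Suppose only that
\begin{equation}\label{conv}
H^{(k)}\in\cL\ \text{ uniformly in }k,\qquad \sup_t\|H^{(k)}(t)-H(t)\|\to0 ,
\end{equation}
which holds if $\|H^{(k)}-H\|_\mu\to0$. By Duhamel's formula, $U^{(k)}(t)\to U(t)$ in norm. So the operators $Q_1^{(k)}\dot Q_2^{(k)}$ converge entrywise to $Q_1\dot Q_2$, and they obey \eqref{summable} uniformly in $k$ and $t$. Dominated convergence in \eqref{area} gives $\IB^{(k)}\to\IB$.
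\end{proof}

\begin{rem}[Boundary conditions]
Let $\HE=PHP+V$, where $V=PVP\in\cL_1$ is self-adjoint and piecewise strongly continuous. Then \eqref{duhamel} holds with $[H,P]-V$ in place of $[H,P]$. The derivative $\dot F$ acquires the term $\ii X^*[V,\Lambda_2]X$, whose trace is $\ii\Tr[V,\Lambda_2]=0$. So Prop.\,\ref{prop:edge} and the value of $\IE$ are unchanged. In \cite{GT} this invariance is obtained by a homotopy.
\end{rem}

\subsection{General gapped propagators}

\begin{proof}[\textbf{Proof of Thm.\,\ref{thm:gen}}]
By Lem.\,\ref{lem:log}, $H^\varepsilon_{\mathrm{rel}}$ is a bulk Hamiltonian. Its propagator at time $T$ is $\ee^{\ii TH^\varepsilon}U(T)=1$. Thm.\,\ref{thm:per} now gives every claim except continuity in $H$.

Let $\|H^{(k)}-H\|_\mu\to0$. Then $U^{(k)}(T)\to U(T)$ in norm, so for large $k$ the spectra of $U^{(k)}(T)$ stay at a fixed positive distance from $\ee^{-\ii T\varepsilon}$. By Lem.\,\ref{lem:log}, the effective Hamiltonians are uniformly local and converge in norm. The relative Hamiltonians \eqref{Hrel} therefore satisfy \eqref{conv}, and their indices converge.
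\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS}
Avron, J., Seiler, R., and Simon, B.: The index of a pair of projections. J. Funct. Anal. \textbf{120}, 220--237 (1994).

\bibitem{DMS}
Demko, S., Moss, W. F., and Smith, P. W.: Decay rates for inverses of band matrices. Math. Comp. \textbf{43}, 491--499 (1984).

\bibitem{EG}
Elbau, P., and Graf, G. M.: Equality of bulk and edge Hall conductance revisited. Commun. Math. Phys. \textbf{229}, 415--432 (2002).

\bibitem{EGS}
Elgart, A., Graf, G. M., and Schenker, J. H.: Equality of the bulk and edge Hall conductances in a mobility gap. Commun. Math. Phys. \textbf{259}, 185--221 (2005).

\bibitem{GT}
Graf, G. M., and Tauber, C.: Bulk-edge correspondence for two-dimensional Floquet topological insulators. Ann. Henri Poincar\'e \textbf{19}, 709--741 (2018). arXiv:1707.09212.

\bibitem{Hatsugai}
Hatsugai, Y.: Chern number and edge states in the integer quantum Hall effect. Phys. Rev. Lett. \textbf{71}, 3697 (1993).

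\bibitem{Jaffard}
Jaffard, S.: Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7}, 461--476 (1990).

\bibitem{KBRD}
Kitagawa, T., Berg, E., Rudner, M., and Demler, E.: Topological characterization of periodically driven quantum systems. Phys. Rev. B \textbf{82}, 235114 (2010).

\bibitem{Nathan}
Nathan, F., Rudner, M. S., Lindner, N. H., Berg, E., and Refael, G.: Quantized magnetization density in periodically driven systems. Phys. Rev. Lett. \textbf{119}, 186801 (2017).

\bibitem{RS}
Reed, M., and Simon, B.: \emph{Methods of Modern Mathematical Physics}, Vol. II. Academic Press, 1975.

\bibitem{RLBL}
Rudner, M. S., Lindner, N. H., Berg, E., and Levin, M.: Anomalous edge states and the bulk-edge correspondence for periodically driven two-dimensional systems. Phys. Rev. X \textbf{3}, 031005 (2013).

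\bibitem{SSB}
Sadel, C., and Schulz-Baldes, H.: Topological boundary invariants for Floquet systems and quantum walks. Math. Phys. Anal. Geom. \textbf{20}, 22 (2017).

\bibitem{ST}
Shapiro, J., and Tauber, C.: Strongly disordered Floquet topological systems. Ann. Henri Poincar\'e \textbf{20}, 1837--1875 (2019). arXiv:1807.03251.

\bibitem{Titum}
Titum, P., Berg, E., Rudner, M. S., Refael, G., and Lindner, N. H.: Anomalous Floquet-Anderson insulator as a nonadiabatic quantized charge pump. Phys. Rev. X \textbf{6}, 021013 (2016).

\bibitem{ZL}
Zhang, C., and Levin, M.: Bulk-boundary correspondence for interacting Floquet systems in two dimensions. Phys. Rev. X \textbf{13}, 031038 (2023). arXiv:2209.03975.

\end{thebibliography}

\end{document}
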